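# The growth constant of potentially positive words in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** An element of a free group is potentially positive if an automorphism takes it to a word without inverses. We determine the exponential growth constant of these elements in every rank $r\ge3$. It is the larger of $2r-3$ and the supremum of the growth constants of the semigroups generated by single bases. We give upper and lower bounds that converge to it, so it is computable. For $r\ge12$ it equals $2r-3$.

## 1. Introduction

One-relator groups with a positive relator are unusually well behaved. They are residually solvable [2], and under a small cancellation hypothesis they are residually finite [20]. Applying an automorphism to the relator does not change the group, so the same holds for every relator that is positive in *some* basis. Such words are called *potentially positive* [3]. The problem of counting them by length is posed by Shpilrain [16, Problem 4.1] and by Dinowitz, Koch-Hyde, O'Connor and Olive [8].

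The answer is known in rank two, where the growth constant is $2.505\ldots$, the largest root of $\lambda^4-3\lambda^3+\lambda^2+\lambda-1$ [8]. The proof rests on a criterion of Goldstein [9] that is specific to that rank. In rank $r\ge3$, Puder and Wu [15] showed that primitive elements have growth constant $2r-3$, which gives a lower bound. Further lower bounds for $3\le r\le7$ appear in [8]. For $r\geq 3$ we know of no published upper bound below the trivial $2r-1$, and no published proof that the constant exists.

The difficulty is that the basis may depend on the word. We show that this freedom contributes nothing at the exponential scale beyond what primitive elements already provide. The starting point is the following observation.

> *A word is conjugate to a positive word in a given basis exactly when its axis crosses no edge of that basis's Cayley tree in the negative direction. Each edge alone therefore imposes a necessary condition. For a well chosen edge, the condition can be read from adjacent letters of the original word.*

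### 1.1. Conventions and notation

Let $F$ be free on $X$, with $|X|=r\ge3$, and put $q=2r-3$. Words are reduced and written in $X^\pm=X\cup X^{-1}$ unless another basis is named. Let $p_n$ be the number of potentially positive elements of length $n$. The *growth rate* of a set of words is the upper limit of the $n$th root of the number of its words of length $n$.

For a basis $Y$, let $Y^+$ be the semigroup it generates, and put
$$\gamma(Y)=\lim_{n\to\infty}\#\{u\in Y^+:|u|\le n\}^{1/n},\qquad \gamma_r=\sup_Y\gamma(Y).$$
The reduced words of $Y^+$ form a regular language by Benois' theorem [4]. So the limit exists and is the spectral radius of a nonnegative integer matrix.

A cyclically reduced word is *$Y$-positive* if it is conjugate into $Y^+$. By bounded cancellation [6], passing between cyclically reduced forms in $X$ and in $Y$ requires only conjugators of length bounded in terms of $Y$. Hence the $Y$-positive words have growth rate $\gamma(Y)$.

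A factor $cd$ makes the *turn* $(c^{-1},d)$. A *cut* of a set $Z$ of generators is a partition
$$Z^\pm=A\sqcup B\sqcup\{a\},\qquad A,B\ne\emptyset .$$
A turn is *forward* if it lies in $A\times B$, and *backward* if it lies in $B\times A$. In either case it *crosses* the cut.

The Cayley trees $T_Y$ of all bases have the same space of ends $\partial F$. A *half-tree* of $Y$ is the set of ends beyond an oriented edge of $T_Y$. It is *positive* if the edge is $(v,vy)$ with $y\in Y$. When a basis is understood, $C(\ell)$ denotes the ends beginning with the letter $\ell$, and $C(A)=\bigcup_{\ell\in A}C(\ell)$.

A set $U$ *splits* $D$ if $D$ meets both $U$ and its complement. It *crosses* a half-tree $V$, or the corresponding edge, if it splits both $V$ and its complement. Two half-trees of the same basis never cross. Half-trees are open and closed. By compactness, each of them splits only finitely many of the half-trees pointing away from a given vertex of any Cayley tree. In particular, it crosses only finitely many edges of that tree.

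Once $Y$ is fixed, write $\xi\preceq\eta$ if every positive half-tree containing the end $\xi$ also contains $\eta$. A *line*, that is, a bi-infinite geodesic from $\xi$ to $\eta$, is *directed* if $\xi\preceq\eta$. This condition is closed and invariant under translation. A cyclically reduced word $w$ is $Y$-positive exactly when the line $w^{\mathbb Z}$ is directed.

### 1.2. The main result and the plan of the paper

Theorem 5 states that
$$\lim_{n\to\infty}p_n^{1/n}=\max(2r-3,\gamma_r),$$
and that this number can be computed to any precision. It also gives the value $2r-3$ for $r\ge12$. For $3\le r\le11$ we obtain the formula and the algorithm, but no closed form.

Section 2 extracts cuts from half-trees. It then constructs words at which directed lines can be spliced, whatever the basis. Section 3 uses these words to bound the count from both sides by finite automata, and proves that the bounds meet. Section 4 contains the explicit estimates.

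## 2. Lines and half-trees

### 2.1. Cuts from a single edge

The next two lemmas give a directed and relative form of Whitehead's cut vertex lemma [19]. In rank two, compare Goldstein's criterion [9]. The proof is an outermost surgery, as in [11], measured by Guirardel's intersection number [10].

**Lemma 1.** *Suppose a half-tree crosses an edge of $T_{X'}$. Then there are a translate $U$ of it and a cut $(A,B,a)$ of $X'$ such that $C(A)\cap U=\emptyset$, $C(B)\subseteq U$, and $U$ crosses $C(a)$.*

*Proof.* Finitely many edges are crossed, so some vertex meets exactly one of them. Translate this vertex to $1$, and let $a$ label that edge. For $\ell\ne a$, the complement of $C(\ell)$ contains $C(a)$ and is therefore split. Hence $C(\ell)$ is not split. This defines $A$ and $B$. Both are nonempty because $U$ splits the complement of $C(a)$. ∎

Given a cut of $X'$, let $S'$ be the side containing $a^{-1}$ and let $S$ be the other side. The associated *Whitehead move* produces the basis $X''$ with elements
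$$x''=a^{-[x\in S]}\,x\,a^{[x^{-1}\in S]},\qquad x\in X',\tag{2.1}$$
where brackets denote indicators. To obtain $T_{X''}$, replace each vertex of $T_{X'}$ by an edge separating the directions $S'$ from $S\cup\{a\}$, and then contract the $a$-edges. The two trees thus define the same partitions of $\partial F$, except that the orbit of $C(a)$ is replaced by the orbit of $C(S')$.

**Lemma 2.** *Let $Y$ be a basis, and let $Z\subseteq X$ with $|Z|\ge2$. There are a basis $X'\supseteq Z$, a cut $(A,B,a)$ of $Z$ and a positive half-tree $U$ of $Y$ such that, in the basis $X'$,*
$$C(A)\cap U=\emptyset,\qquad C(B)\subseteq U.$$
*In particular, taking $Z=X$, there is a cut of $X$ for which no directed line makes a backward turn.*

*Proof.* Let $i(X')$ be the finite number of $F$-orbits of crossing pairs formed by an edge of $T_{X'}$ and an edge of $T_Y$. Conjugating $X'$ does not change it. Choose $X'\supseteq Z$ minimizing $i(X')$.

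It suffices to find a positive $U$ that splits $C(\ell)$ for at most one $\ell\in Z^\pm$, contains $C(\ell)$ for some $\ell\in Z^\pm$, and is disjoint from $C(\ell)$ for another. If none is split, we take $a$ from the larger side.

Suppose $i(X')=0$. Fix $x\in Z$ and a positive $U$ separating $x^{-\infty}$ from $x^{\infty}$. Walk in $T_{X'}$, always stepping into a half-tree split by $U$. The walk never turns back, since no edge is crossed. It therefore stops, at a vertex where no direction is split. This vertex separates $x^{-\infty}$ from $x^\infty$, so its directions $x$ and $x^{-1}$ lie on opposite sides of $U$. Translating it to $1$ finishes this case.

Otherwise, apply Lemma 1 to a positive half-tree that crosses an edge. If both sides of the resulting cut meet $Z^\pm$, we are done. If $S$ misses $Z^\pm$, the basis (2.1) contains $Z$. If $S'$ misses $Z^\pm$, then $Z^\pm\subseteq S$ and the new basis contains $a^{-1}Za$. In both cases we contradict minimality by showing that $i(X'')<i(X')$.

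Complementing $U$ if necessary, assume $C(S')\subseteq U$. Let $V$ be a half-tree of $Y$ crossing $C(S')$. It splits $U$, so it does not split $U^c$. Now $U^c$ contains $C(S)$ and meets $C(a)$, while $V$ splits $C(S)\cup C(a)$. Hence $V$ splits $C(a)$. It also splits $C(S')$, so it crosses $C(a)$.

Thus every edge of $T_Y$ crossing $C(S')$ crosses $C(a)$. The edge of $U$ crosses $C(a)$ but not $C(S')$, so the inequality is strict. ∎

### 2.2. Synchronizing words

Read a nonempty word $\beta$ along a path in $T_X$. Let $D^-(\beta)$ be the set of ends behind its first edge, and $D^+(\beta)$ the set beyond its last edge. Call $\beta$ *synchronizing* if no half-tree of any basis splits both sets. A word containing a synchronizing factor is itself synchronizing. The terminology comes from symbolic dynamics [14], and the notion is related to the blocking words of [12].

**Lemma 3.**

1. *A word that crosses every cut of $X$ is synchronizing.*
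2. *For any basis $Y$, if directed lines $(\xi,\eta)$ and $(\xi',\eta')$ traverse the same synchronizing path, then $(\xi,\eta')$ is directed.*

*Proof.* Suppose $V$ splits both $D^-(\beta)$ and $D^+(\beta)$. Then it crosses every edge of the path. Lemma 1 provides a translate $U$ of $V$ and a cut. If the path crossed this cut at a vertex $v$, then $V$ would split both $vU$ and its complement. This is impossible for half-trees of one basis, which proves (1).

For (2), let $U$ be a positive half-tree containing $\xi$. If $U$ does not split $D^-(\beta)$, it contains $\xi'$, and hence $\eta'$. Otherwise it does not split $D^+(\beta)$. Since it contains $\eta$, it again contains $\eta'$. ∎

The next lemma is where the number $2r-3$ enters the upper bound.

**Lemma 4.** *One can compute sets $\mathcal B_k$ of synchronizing words of length $k$ such that the growth rate $\theta_k$ of the words with no factor in $\mathcal B_k$ satisfies $\limsup_k\theta_k\le q$.*

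*Proof.* A *certificate* for $\beta$ consists of a basis $X'$ and a path in $T_{X'}$ whose label crosses every cut of $X'$, and whose sets $D^\pm$ contain $D^\pm(\beta)$. Lemma 3(1), applied in $X'$, shows that certified words are synchronizing.

Certificates can be checked, because a half-tree of one basis can be rewritten as a finite union of half-trees of another, one Nielsen move at a time. Enumerate the certified words as $\beta_1,\beta_2,\ldots$. Let $\mathcal B_k$ consist of the words of length $k$ containing one of $\beta_1,\ldots,\beta_k$.

The subshifts avoiding $\mathcal B_k$ decrease to the subshift $\Theta$ of bi-infinite words with no certified factor. Hence $\log\theta_k$ converges to its topological entropy $h$. Half-trees form a base for the topology of $\partial F$. So a line belongs to $\Theta$ exactly when, in every basis, it leaves some cut uncrossed. In particular, this set of lines is invariant under automorphisms.

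We may assume $h>0$. Take an ergodic measure of maximal entropy on $\Theta$ [18]. A typical line contains every turn of positive probability, so some fixed cut is almost surely uncrossed.

Apply the move (2.1) for this cut. On a line that does not cross the cut, its only effect is to delete the letter $a^{\pm1}$ in each turn between $S$ and $a$. Deleted letters are never adjacent. They can be restored, since they stood exactly at those turns of the new word that join $S$ to its complement.

Let $\varepsilon\le1/2$ be the frequency of deleted letters. The new process is isomorphic to the system induced on the undeleted positions. By Abramov's formula [1], its entropy is $h/(1-\varepsilon)$. After renaming $X''$ as $X$, it is again supported on $\Theta$. Therefore $\varepsilon=0$, and almost surely no turn joins $S$ to its complement.

If $|S|=1$, the corresponding generator never occurs. If $|S|\ge2$, both $S$ and its complement have at most $2r-2$ elements. In either case each letter has at most $2r-3$ possible successors. Hence $h\le\log q$. ∎

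## 3. Bounds for potentially positive words

**Theorem 5 (Main Theorem).** *Let $r\ge3$.*

1. *The limit $\lambda_r=\lim_n p_n^{1/n}$ exists, and*
$$\lambda_r=\max(2r-3,\gamma_r).$$
2. *There is an algorithm which, given $r$ and a rational $\varepsilon>0$, computes $\lambda_r$ to within $\varepsilon$.*
3. *We have $\lambda_r\le r-1+\sqrt{(r-1)^2+2}$. If $r\ge12$, then $\lambda_r=2r-3$.*

We prove (1) and (2) in this section and (3) in Section 4. Two examples explain the two terms of the maximum.

**Example 6.** If $x\in X$ and $u$ omits $x^{\pm1}$, then $xu$ is primitive. Thus $p_n\ge q^{n-1}$. Here the basis changes with the word, and it records the whole of $u$.

**Example 7.** Let $r=3$ and $Y_k=\{x_1,\,x_2x_1^{-k},\,x_3x_1^{-k}\}$. Apart from an initial power of $x_1$, the elements of $Y_k^+$ are sequences of blocks $x_ix_1^j$ with $i\in\{2,3\}$ and $j\ge-k$. As $k\to\infty$, the generating function of a block increases to $2z(1+z)/(1-z)$. Hence $\gamma(Y_k)\to(3+\sqrt{17})/2>3$. In this rank the second term of the maximum is the larger.

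### 3.1. Testing a single word

Our algorithm needs to recognize potentially positive words. Tests in rank two were given by Goldstein [9] and Lee [13], and the general case is asked in [8]. We deduce it from the theorem of Diekert, Gutiérrez and Hagenah [7]: it is decidable whether a finite system of equations in a free group has a solution with each unknown in a prescribed rational subset. The reduction is related to the stability of potential positivity under adding generators [5].

**Lemma 8.** *It is decidable whether a word $w$ is potentially positive.*

*Proof.* We claim that $w$ is potentially positive exactly when some endomorphism $\varphi$ satisfies $\varphi(w)\in X^+$ and acts invertibly on $H_1(F;\mathbb Z/2)$. Necessity is clear.

Conversely, the image of such a $\varphi$ has rank $r$. Free groups of finite rank are Hopfian, so $\varphi$ is injective. In the Stallings graph of $\varphi(F)$ [17], the loop $\varphi(w)$ traverses edges only in their positive direction. It is therefore positive in the basis given by the edges outside a spanning tree. Pull this basis back by $\varphi$.

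The condition is the equation $w(v_1,\ldots,v_r)=v$, with $v\in X^+$ and with the $v_i$ in one of finitely many tuples of cosets of a finite index subgroup. These are rational constraints. ∎

### 3.2. Two families of bounds

Define a directed graph $\Gamma_k$ with vertex set $\mathcal B_k$. An edge of length $\ell\ge1$ is a word of length $k+\ell$ in which elements of $\mathcal B_k$ occur as prefix and suffix, and nowhere else. It runs from its prefix to its suffix. Deleting the first and last letters of an edge leaves a word avoiding $\mathcal B_k$. Hence the edges have growth rate at most $\theta_k$.

Overlapping consecutive edges, a closed walk spells a periodic word $w^{\mathbb Z}$, where $|w|$ is the length of the walk. We say that it spells $w$. Conversely, if $w$ is cyclically reduced and $w^{\mathbb Z}$ has a factor in $\mathcal B_k$, then a rotation of $w$ is spelled by a closed walk. A word is spelled by at most one closed walk.

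**Lemma 9.** *Suppose a closed walk spells a $Y$-positive word. Then so does every closed walk using only edges of the first.*

*Proof.* Each of these edges is a factor of a directed line. Consecutive edges overlap in a synchronizing word. By Lemma 3(2) and induction, every finite walk on these edges spells a factor of a directed line. Directedness is a closed condition, so the periodic line of a closed walk is directed. ∎

Fix $L$, and call an edge *short* if its length is at most $L$ and *long* otherwise. A set $\Delta$ of short edges is *admissible* if all its closed walks spell potentially positive words. Admissibility is decidable: by Lemma 9, it suffices to apply Lemma 8 to one closed walk covering the edges of each strongly connected component.

Let $g^-(\Delta)$ be the growth rate of the words spelled by closed walks in $\Delta$. Let $g^+(\Delta)$ be the growth rate of the cyclically reduced $w$ for which $w^{\mathbb Z}$ contains no short edge outside $\Delta$. Both are spectral radii of finite nonnegative integer matrices that can be written down. Taking maxima over the finitely many admissible sets, put
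$$\lambda^-_{k,L}=\max\Big(q,\ \max_\Delta g^-(\Delta)\Big),\qquad \lambda^+_{k,L}=\max\Big(q,\ \max_\Delta g^+(\Delta)\Big).$$

**Lemma 10.** *For all $k$ and $L$,*
$$\lambda^-_{k,L}\le\max(q,\gamma_r)\le\liminf_n p_n^{1/n}\le\limsup_n p_n^{1/n}\le\lambda^+_{k,L}.$$

*Proof.* If $g^-(\Delta)>0$, it is attained on one strongly connected component. By Lemma 9, all closed walks in that component spell $Y$-positive words for a single $Y$. This proves the first inequality.

For the second, Example 6 gives the bound $q$. Now fix $Y$. Parity of length is a nontrivial homomorphism, so some $y\in Y$ has odd length. If $u\in Y^+$ and $|u|\le n-|y|$, then one of $u$ and $uy$ has length at most $n$ and congruent to $n$ modulo $2$. Conjugating it by a power of a suitable letter gives an element of length exactly $n$. Each element arises from $O(n)$ choices of $u$. Thus $\liminf p_n^{1/n}\ge\gamma(Y)$.

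Finally, let $w$ be cyclically reduced and potentially positive. The short edges occurring in $w^{\mathbb Z}$ form an admissible set by Lemma 9. So these words have growth rate at most $\max_\Delta g^+(\Delta)$. A general element has reduced form $vwv^{-1}$, and the conjugators contribute a rate of only $\sqrt{2r-1}<q$. ∎

**Lemma 11.** $\inf_{k,L}\lambda^+_{k,L}\le\sup_{k,L}\lambda^-_{k,L}$.

*Proof.* Write $s$ for the right side, and fix $t>s$. Since $s\ge q$, Lemma 4 gives $k$ with $\theta_k<t$.

For a set $E$ of edges of $\Gamma_k$, let $M_E$ be its adjacency matrix, with weight $t^{-\ell}$ on an edge of length $\ell$. The matrix of all edges has finite entries. Hence all the $M_E$ lie in one compact set of matrices of fixed size. Moreover, the matrix of the long edges tends to zero as $L\to\infty$.

If $\Delta$ is admissible, then $g^-(\Delta)\le s$. With weights $s^{-\ell}$, its matrix therefore has spectral radius at most $1$. Since $\ell\geq1$, the spectral radius of $M_\Delta$ is at most $s/t$, whatever $L$ and $\Delta$ are.

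The spectral radius is uniformly continuous on compact sets. So for large $L$, adding all long edges to any admissible $\Delta$ leaves the spectral radius below $1$. The closed walks in the enlarged graph then have growth rate at most $t$. Every word counted by $g^+(\Delta)$ either avoids $\mathcal B_k$ or is a rotation of a word spelled by such a walk. Hence $\lambda^+_{k,L}\le t$. ∎

*Proof of Theorem 5(1) and (2).* Part (1) follows from Lemmas 10 and 11. For (2), compute $\lambda^\pm_{k,L}$ for successive pairs $(k,L)$. Stop when the best upper and lower bounds found differ by less than $\varepsilon$. Lemma 11 guarantees termination. ∎

## 4. The case of large rank: explicit estimates

### 4.1. Words with no backward turn

Puder and Wu [15] estimate the number of words that do not cross a cut. We need a version in which only one direction of crossing is forbidden.

**Lemma 12.** *Consider a cut of $m$ generators whose smaller side has size $\alpha$. Let $t>0$, and suppose*
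$$\delta=t-2m+1+\frac{\alpha(2m-2-\alpha)}{t+\alpha}>0.$$
*Then the sum of $t^{-|u|}$ over the words $u$ with no backward turn is at most $(t+1)/\delta$.*

*Proof.* Inverting words exchanges the roles of $A$ and $B$, so assume $|A|=\alpha$. Put $N=t/\delta$ and $N'=Nt/(t+\alpha)$. We claim that the continuations after a letter $c$, including the empty one, have total weight at most $N$, and at most $N'$ if $c^{-1}\in B$.

Use induction on the maximum length. One successor of $c$ is always excluded, so the total is at most
$$1+t^{-1}\big((2m-|B|)N+(|B|-1)N'\big)=N.$$
If $c^{-1}\in B$, then $\alpha$ further successors are excluded, leaving at most $N-\alpha N'/t=N'$. The first letter of a word is unrestricted, which gives the bound $N+N'/t\le(t+1)/\delta$. ∎

The fraction in $\delta$ is concave in $\alpha$. For $m=r$ and $t\ge2$, comparing endpoints shows that its minimum on $[1,r-1]$ is at $\alpha=1$. Hence
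$$\delta\ge\frac{t^2-(2r-2)t-2}{t+1}.$$
With Lemma 2 and Theorem 5(1), this proves the first assertion of Theorem 5(3).

### 4.2. Removing one generator

From now on, $r\ge12$, the basis $Y$ is fixed, and a word $u$ has *weight* $z^{|u|}$, where $z=1/q\le1/21$. We must show that $\gamma(Y)\le q$.

For each $Z\subseteq X$ with $|Z|\ge2$, fix the data of Lemma 2 and put $G=\langle Z\rangle$. For an end $\xi$, let $\pi(\xi)\in G\cup\partial G$ be the longest prefix of its $X'$-word that uses only $Z^\pm$. The map $\pi$ commutes with the action of $G$.

If $\xi\preceq\eta$, the geodesic from $\pi(\xi)$ to $\pi(\eta)$ has no backward turn. If it makes a forward turn at $v$, the line $(\xi,\eta)$ traverses the edge of $vU$ in $T_Y$.

Fix a directed line $(\xi_0,\eta_0)$ whose projection makes a forward turn at $1$, if there is one. Two directed lines through the same edge of $T_Y$ can be spliced there. This gives the following rule.

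> **(R)** At a forward turn $v$ of the projection, we may replace $\xi$ by $v\xi_0$, or $\eta$ by $v\eta_0$. The line stays directed, and the part of the projection on the other side of $v$ is unchanged.

Define
$$W(Z)=1+\sup_{\xi,\eta}\ \sum_{1\ne u\in G,\ \xi\preceq u\eta}z^{|u|}.$$

Given $p,p'\in G\cup\partial G$ and $u\in G$, mark the longest prefix of $u$ that is a prefix of $p$. Also mark the longest suffix whose inverse is a prefix of $p'$. A turn between two unmarked letters is *exposed*. Such a turn lies on the geodesic from $p$ to $up'$.

Let $V(Z)$ be the supremum, over $p$ and $p'$, of the total weight of the words with no exposed backward turn. Taking $p=\pi(\xi)$ and $p'=\pi(\eta)$ shows that $W(Z)\le V(Z)$. Summing over the two marked parts, Lemma 12 with $t=q$ gives
$$zW(Z)\le zV(Z)\le\frac{1+z}{(1-z)^2\,\delta}\le\frac{1.155}{\delta}.$$

For $r-3\le m\le r$, the fraction in $\delta$ at $\alpha=m-1$ is at least $(q-5)^2/(6q-10)>2$. Concavity and $q\ge21$ now give the following bounds.

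| Number of generators $m$ | Smaller side | Lower bound on $\delta$ | Upper bound on $zV(Z)$ |
|---|---|---|---|
| $r-3$ | any | $103/22$ | $0.247$ |
| $r-2$ | $\alpha\ge2$ | $78/23$ | $0.341$ |
| $r-1$ | $\alpha\ge2$ | $36/23$ | $0.738$ |
| $r-1$ | any | $19/22$ | $1.338$ |
| $r$ | $\alpha\ge3$ | positive | finite |

The remaining case, $\alpha=1$, needs a recursion. Let $\Phi_m$ be the total weight of all words on $m$ generators. Then
$$z\Phi_{r-3}=\frac{1+z}4\le0.262,\qquad z\Phi_{r-2}=\frac{1+z}2\le0.524.$$
Put
$$f_\kappa(x)=\frac{\kappa zx^2}{1-\kappa zx}.$$
Thus $f_\kappa(x)/z$ is the weight of a sequence of two or more runs, each of total weight $x/z$, joined by separators of total weight $\kappa z^2$.

**Lemma 13.** *Let $m=|Z|\in\{r-2,r-1\}$. Suppose one side of the cut of $Z$ is $\{b\}$, and let $Z'$ be $Z$ without the generator of $b$. If $\mu=zW(Z')+f_2(z\Phi_{m-1})<1$, then*
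$$zW(Z)\le1.113\,\frac{\mu}{1-\mu}.$$

*Proof.* Replacing $Y$ by $Y^{-1}$ exchanges $A$ and $B$ and preserves $W$. So assume $A=\{b\}$. Fix $\xi$ and $\eta$, with projections $p$ and $p'$, and consider $u\in G$ with $\xi\preceq u\eta$.

The *head* of $u$ is its longest prefix that is empty or ends in $b^{\pm1}$, and has the form $\rho b^j$ with $\rho$ a prefix of $p$ and $j\ge0$. The *tail* is the longest suffix of the remainder that is empty or begins with $b^{\pm1}$, and whose inverse has the form $\rho'b^j$ with $\rho'$ a prefix of $p'$. Call the rest the *middle*.

By maximality, the turn before each $b$ in the middle is exposed, and so is the turn after each $b^{-1}$ in the middle. Each such $b$ is therefore preceded by $a^{-1}$. If $a=b^{-1}$, the middle contains no $b$, since the first one would extend the head. If $a\ne b^{-1}$, call the factors $a^{-1}b$ and $b^{-1}a$ *tied pairs*. They cannot overlap, and every $b$ in the middle belongs to a tied pair within the middle.

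If the head or the tail is the single letter $b^{-1}$, transfer it to the middle. There is now one possible head of length one, and at most $\ell+1$ of length $\ell$. The same holds for tails. Together they have weight at most
$$\big((1-z)^{-2}-z\big)^2\le1.113.$$

Cutting the middle at its untied letters $b^{-1}$, write it as
$$u_0b^{-1}u_1b^{-1}\cdots b^{-1}u_j.$$
Each piece $u_i$ consists of letters of $Z'^{\pm}$ and tied pairs. Consider a nonempty piece other than the first nonempty one. The $b^{-1}$ before it is neither the first nor the last letter of $u$, so it was not transferred. The turn after this letter is thus exposed. It is forward, because the next letter is neither $a$ nor $b$.

Fix the head, the tail, $j$, and the set of indices of the empty pieces. Applying (R) at these forward turns shows that each nonempty piece satisfies $\xi_i\preceq u_i\eta_i$, with ends $\xi_i,\eta_i$ depending only on the fixed data. Hence its possible values in $\langle Z'\rangle$ have weight at most $W(Z')-1$. Its possible values containing a tied pair have weight at most $f_2(z\Phi_{m-1})/z$.

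Summing over the sets of empty pieces, each piece contributes at most $\mu/z$. The middles therefore have total weight at most $\sum_{j\ge0}z^j(\mu/z)^{j+1}=\mu/(z(1-\mu))$. ∎

We have $f_2(0.262)<0.007$ and $f_2(0.524)<0.028$. Use the table when $\alpha\ge2$ and Lemma 13 when $\alpha=1$, first with $\mu\le0.254$ and then with $\mu\le0.407$. This gives
$$zW(Z)\le0.379\quad\text{if }|Z|=r-2,\qquad zW(Z)\le0.764\quad\text{if }|Z|=r-1.\tag{4.1}$$

### 4.3. Proof of Theorem 5(3) for $r\ge12$

We first record a fact about the case where $Z$ omits only the generator of $b$. Write the extra element of $X'$ as $gsh$, where $g,h\in G$ and $s$ begins and ends with $b^{\pm1}$. Attaching the folded graph of $\langle s\rangle$ to the rose on $Z$ gives a folded graph for $F$. Hence $s=b^{\pm1}$. Rewriting a reduced word in $X'$ therefore cancels no occurrence of the extra generator. It follows that, *for an end $\xi$ beginning with $b^{\pm1}$, the projection $\pi(\xi)$ depends only on its first letter*.

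Now let $(A,B,a)$ be the cut of $X$. By symmetry, assume $|A|\le|B|$. We show that the $Y$-positive words, suitably rotated, have finite total weight. This implies $\gamma(Y)\le q$.

Powers of a single letter have finite total weight. So do the $Y$-positive words in a fixed set $Z$ of $r-1$ generators, because they have no backward turn for the cut of $Z$. We discard both classes. In the last three cases below, we decompose each remaining cyclic word into *tokens*, separated by possibly empty *runs* in $\langle Z\rangle$. Here $Z$ consists of the generators that do not occur in $A$ with either sign.

*Case $|A|\ge3$.* The last row of the table applies.

*Case $A=\{b,b^{-1}\}$.* Every maximal power $b^j$, with $j\ne0$, is preceded by $a^{-1}$. The tokens $a^{-1}b^j$ have total weight $2z^2/(1-z)$. By the fact above, the two tokens next to a run determine its projections $p$ and $p'$. Each run thus has weight at most $V(Z)$. The series converges because
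$$\frac{2z^2}{1-z}\,V(Z)<0.14.$$

*Case $A=\{b\}$.* The tokens are the tied pairs and the untied letters $b^{-1}$, as in Lemma 13. If $a=b^{-1}$, there are no tied pairs, and $b$ does not occur since the word is not a power of $b$. As in the previous case, every run has weight at most $V(Z)$.

A nonempty run between two untied letters is preceded by a forward turn. It is followed by $b^{-1}$ and another forward turn, or, if $a=b^{-1}$, by a power of $b^{-1}$ and a forward turn. After fixing the tokens and the positions of the empty runs, (R) bounds its weight by $W(Z)-1$.

The segment from one untied letter to the next, including one of the two, therefore has weight at most
$$zW(Z)+f_2(zV(Z))\le0.764+0.196<1.$$
Words with no untied letter have finite weight because $2z^2V(Z)<1$.

*Case $A=\{b,c\}$, with distinct generators.* Call a turn *internal* if both its entries lie in $A\cup\{a\}$. The long tokens are the maximal factors of length at least two all of whose turns are internal. There are six possibilities of length two. There are at most eight of each greater length, since the interior must be a power of $a^{\pm1}$ and each end letter has two choices. Their total weight is at most
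$$6z^2+\frac{8z^3}{1-z}<7z^2.$$

Every other letter outside $Z^\pm$ is $b^{-1}$ or $c^{-1}$, and is followed by a forward turn. These letters are the short tokens. By (R), a run between two short tokens has weight at most $W(Z)$. Any other run has weight at most $\Phi_{r-2}$. By (4.1), the segment from one short token to the next, including one of the two, has weight at most
$$2\big(zW(Z)+f_7(z\Phi_{r-2})\big)\le2(0.379+0.111)<1.$$
Words with no short token have finite weight because $7z^2\Phi_{r-2}<1$.

Thus $\gamma_r\le q$, and Theorem 5(1) gives $\lambda_r=2r-3$. ∎

## 5. Extensions and applications

Lemma 2 supplies forbidden factors in every rank. A word containing every reduced two-letter word has a backward turn for every cut. It therefore occurs in no cyclically reduced potentially positive word. In rank two, such factors were already known [16, Section 4].

Theorem 5(1) also says where to look for lower bounds. If $\lambda_r>2r-3$, this is already witnessed by the semigroup generated by one basis. The automata of [8] are obtained as limits of automorphic images of the positive words. Whenever $\lambda_r>2r-3$, such images come arbitrarily close to the true growth constant.

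The algorithm of Section 3 is far too slow for numerical work, and closed forms for $3\le r\le11$ remain open. It would be interesting to know whether these nine constants are algebraic, as they are in rank two and in all ranks from twelve on.
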